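\documentclass[12pt, reqno]{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{DegLem*}{Degree Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{define*}{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}

\title[Finiteness of conjugation schemes]{A direct proof of finiteness for conjugation schemes and automorphism groups of rational functions}
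\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ and $\psi$ be self-maps of $\PP^1$ of degree $d \geq 2$ over a commutative ring~$R$. Faber, Manes, and Viray proved that the automorphisms of $\PP^1$ conjugating $\phi$ to $\psi$ form a finite $R$-scheme. They combined finiteness over fields with a reduction lemma, the valuative criterion of properness, and Zariski's main theorem. We give a short proof that uses none of these: the conjugacy equation lowers the degree of monomials, so finitely many monomials span the coordinate ring. The argument works on $\PP^N$ and needs no noetherian hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring with unity, and let $N \geq 1$. The main case of interest is $N = 1$, that of rational functions, but larger $N$ requires no extra work. We write $X = (X_0, \ldots, X_N)$ for the column vector of coordinates on $\PP^N_R$. A tuple $\Phi = (\Phi_0, \ldots, \Phi_N)$ of forms of degree $d$ in $R[X]$ is \textbf{nonsingular} if the $\Phi_i$ have no common zero on the scheme~$\PP^N_R$. It then defines an endomorphism $\phi$ of $\PP^N_R$, and we call $\Phi$ a \textbf{lift} of $\phi$. Every endomorphism has lifts locally on $\Spec R$, and we say that it has \textbf{degree} $d$ if these consist of forms of degree $d$. All rings and algebras below are commutative.

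\begin{define*}
For endomorphisms $\phi$ and $\psi$ of $\PP^N_R$ and an $R$-algebra $T$, put
\[
	\underline{\Conj}_{\phi,\psi}(T) = \{ f \in \Aut(\PP^N_T) : f \circ \phi \circ f^{-1} = \psi \},
	\qquad
	\underline{\Aut}_\phi(T) = \underline{\Conj}_{\phi,\phi}(T).
\]
\end{define*}

In terms of lifts, a conjugacy is a solution of $\Psi(AX) = \lambda A \Phi(X)$. The left side has degree $d$ in the entries of the matrix $A$, while the right side has degree~$1$. The following lemma, proved in \S\ref{Sec: Degree Lemma}, exploits this mismatch. Given $R$-submodules $V$ and $W$ of an $R$-algebra, we write $VW$ for the submodule spanned by the products $vw$; powers $V^n$ are defined in the same way, with $V^0 = R \cdot 1$.

\begin{DegLem*}
Let $\Phi$ and $\Psi$ be $(N+1)$-tuples of forms of degree $d \geq 1$ over $R$, with $\Psi$ nonsingular. Let $S$ be an $R$-algebra, and suppose that $A \in M_{N+1}(S)$ and $\lambda \in S$ satisfy
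\[
	\Psi(AX) = \lambda A \Phi(X).
\]
If $V \subset S$ is the $R$-span of the entries of $A$, then $V^n \subset \lambda V^{n-d+1}$ for all sufficiently large~$n$.
\end{DegLem*}

In \S\ref{Sec: Main Proof} we apply the lemma to the universal conjugating matrix and to its inverse. The factors $\lambda$ and $\lambda^{-1}$ cancel, and we obtain:

\begin{thm}\label{Thm: Main}
Let $R$ be a commutative ring, and let $\phi$ and $\psi$ be endomorphisms of $\PP^N_R$ of degree $d \geq 0$. Then $\underline{\Conj}_{\phi,\psi}$ is represented by a closed $R$-subscheme $\Conj_{\phi,\psi}$ of $\PGL_{N+1}$, and $\underline{\Aut}_\phi$ by a closed $R$-subgroup scheme $\Aut_\phi$. When $d \geq 2$, both are finite over $\Spec R$.
\end{thm}

\begin{remark}
The degree of an arbitrary endomorphism is locally constant on $\Spec R$, and the conclusions are local on $\Spec R$. So nothing is lost by fixing $d$.
\end{remark}

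For $N = 1$ and noetherian $R$, this is the theorem of Faber, Manes, and Viray \cite[Thms.~1.1 and~4.1]{FMV}. They obtain quasi-finiteness from the finiteness of automorphism groups over algebraically closed fields \cite[Prop.~4.65]{Silverman_Book}. They obtain properness from the valuative criterion and a Reduction Lemma, which they prove with Rivera-Letelier's results on the Berkovich line \cite{RL}. Zariski's main theorem then gives finiteness. De Faria and Hutz \cite{dFH} extended the theorem to $\PP^N$ over noetherian rings along the same route. A different approach to the conjugation action is through geometric invariant theory, in which all endomorphisms of degree at least~$2$ are stable points \cite{Silverman_Space, Levy}.

The closest precedent for our argument is due to Petsche, Szpiro, and Tepper \cite[Lem.~6]{PST}; as noted in \cite{FMV}, it can replace the use of the Berkovich line. Over a non-Archimedean field, they show that a matrix conjugating two lifts with nonsingular reduction satisfies $\|A\|^d \leq \|A\|$, and they treat $A^{-1}$ by symmetry. The comparison of degrees, and its use for both $A$ and $A^{-1}$, are their ideas. An estimate at each valuation yields only the properness step, however. Our contribution is to make the comparison in the coordinate ring itself, with submodules in place of norms, where it yields finiteness outright.

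Finiteness over fields and the Reduction Lemma of \cite{FMV} thus become consequences of the theorem instead of ingredients. We deduce them in \S\ref{Sec: Reduction}, in the following form.

\begin{cor}\label{Cor: Reduction}
Let $\oo$ be a valuation ring with fraction field $k$ and residue field $\FF$, and let $\phi$ and $\psi$ be endomorphisms of $\PP^N_\oo$ of degree $d \geq 2$. Then $\Conj_{\phi,\psi}(k)$ is finite and equal to $\Conj_{\phi,\psi}(\oo)$. The kernel of the resulting homomorphism $\Aut_\phi(k) \to \Aut_\phi(\FF)$ is trivial if $\FF$ has characteristic~$0$, and is a $p$-group if $\FF$ has characteristic $p > 0$.
\end{cor}

\section*{Acknowledgements}

Besides the debt to \cite{PST} described above, the equations used for representability are essentially those of \cite[\S3]{FMV}. The rewriting of monomials in \S\ref{Sec: Degree Lemma} adapts the classical proof that polynomials whose leading forms have no common projective zero define a finite scheme. The argument for the kernel in \S\ref{Sec: Reduction} is a standard one in the style of Minkowski.

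\section{Proof of the Degree Lemma}\label{Sec: Degree Lemma}

The forms $\Psi_k$ have no common zero on the chart $X_i \neq 0$, so their dehomogenizations generate the unit ideal there. Clearing denominators shows that the ideal $(\Psi_0, \ldots, \Psi_N)$ of $R[X]$ contains a power of each $X_i$. Hence there is an integer $m \geq d$ such that every monomial $\mu(X)$ of degree $m$ can be written as
\begin{equation}\label{Eq: Monomial}
	\mu = G_0 \Psi_0 + \cdots + G_N \Psi_N,
\end{equation}
where the $G_k \in R[X]$ are forms of degree $m - d$.

Let $c = Ae$ be a column of $A$, where $e$ is a standard basis vector. Then $\Psi(c) = \lambda A \Phi(e)$, and $\Phi(e)$ has entries in $R$. So each $\Psi_k(c)$ lies in $\lambda V$, and \eqref{Eq: Monomial} gives
\[
	\mu(c) \in V^{m-d} \cdot \lambda V = \lambda V^{m-d+1}.
\]
If $n > (N+1)(m-1)$, then any product of $n$ entries of $A$ takes at least $m$ of its factors from a single column. It therefore lies in $V^{n-m} \cdot \lambda V^{m-d+1} = \lambda V^{n-d+1}$. These products span $V^n$, which proves the lemma. \qed

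\section{Proof of Theorem~\ref{Thm: Main}}\label{Sec: Main Proof}

As in \cite{FMV}, we start from the usual description of self-maps of projective space. Endomorphisms have lifts locally on the base, automorphisms are locally given by invertible matrices, and the functor $T \mapsto \Aut(\PP^N_T)$ is represented by the open subscheme
\[
	\PGL_{N+1} = \{\det A \neq 0\} \subset \Proj R[a_{ij}],
\]
where $A = (a_{ij})_{0 \leq i,j \leq N}$ is a matrix of indeterminates. See \cite[II.7.1]{Hartshorne} and \cite[Ch.~0, \S5]{GIT}. (These facts hold over every ring $T$, since a self-map of $\PP^N_T$ is defined over a finitely generated subring.) We also recall when two lifts give the same map.

\begin{lemma}\label{Lem: Lifts}
For nonsingular tuples $P$ and $Q$ of forms of degree $d$ over a ring $T$, the following are equivalent:
\begin{enumerate}
	\item $P$ and $Q$ define the same endomorphism of $\PP^N_T$;
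	\item $P_i Q_j = P_j Q_i$ for all $i$ and $j$;
	\item $P = \lambda Q$ for some $\lambda \in T^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (3) implies (1) and (2). Either of (1) and (2) gives $P = (P_j/Q_j)\, Q$ on the open set $Q_j \neq 0$. These sets cover $\PP^N_T$, and the functions $P_j/Q_j$ agree on overlaps. They glue to an element $\lambda \in H^0(\PP^N_T, \OO) = T$ with $P = \lambda Q$. Since $P$ is nonsingular, $\lambda$ lies in no prime ideal of $T$.
\end{proof}

\subsection{Representability}

Closed subschemes that represent the functor over an open cover of $\Spec R$ agree on overlaps, and finiteness is local on the base. So we may assume that $\phi$ and $\psi$ have lifts $\Phi$ and $\Psi$ over $R$. Put
\[
	P = \Psi(AX), \qquad Q = A\Phi(X),
\]
and let $I \subset R[a_{ij}]$ be the ideal generated by the coefficients of the polynomials $P_i Q_j - P_j Q_i$ with respect to $X$. These coefficients are homogeneous of degree $d+1$, so $I$ defines a closed subscheme $C \subset \PGL_{N+1}$.

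Let $T$ be an $R$-algebra and let $f \in \PGL_{N+1}(T)$. The conditions $f \in C(T)$ and $\psi \circ f = f \circ \phi$ are both local on $\Spec T$, so to compare them we may assume that $f$ is given by an invertible matrix. At this matrix, $P$ and $Q$ specialize to lifts of $\psi \circ f$ and $f \circ \phi$, and Lemma~\ref{Lem: Lifts} shows that the two conditions are equivalent. Thus $C$ represents $\underline{\Conj}_{\phi,\psi}$. If $\psi = \phi$, then each $C(T)$ is the centralizer of $\phi$ in $\PGL_{N+1}(T)$, so $C$ is a subgroup scheme.

\subsection{Finiteness}

Assume that $d \geq 2$. By construction $C = \Spec S_0$, where $S_0$ is the part of degree~$0$ in the $\ZZ$-graded ring
\[
	S = \bigl(R[a_{ij}]/I\bigr)\bigl[(\det A)^{-1}\bigr].
\]
Let $V \subset S_1$ and $W \subset S_{-1}$ be the $R$-spans of the entries of $A$ and of $A^{-1}$, respectively. The module $S_0$ is spanned by the elements $\mu \cdot (\det A)^{-r}$ with $r \geq 0$ and $\mu \in V^{r(N+1)}$. Since $(\det A)^{-1} = \det(A^{-1})$ lies in $W^{N+1}$, we have
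\begin{equation}\label{Eq: Span}
	S_0 = \sum_{n \geq 0} V^n W^n.
\end{equation}

Over $S$, the matrix $A$ is invertible, and $P$ and $Q$ satisfy condition (2) of Lemma~\ref{Lem: Lifts}. So there is a unit $\lambda \in S^\times$ such that
\[
	\Psi(AX) = \lambda A \Phi(X), \qquad \text{and hence} \qquad \Phi(A^{-1}X) = \lambda^{-1} A^{-1} \Psi(X).
\]
Applying the Degree Lemma to both identities, we find an integer $n_0$ such that for all $n > n_0$,
\[
	V^n W^n \subset \bigl(\lambda V^{n-d+1}\bigr)\bigl(\lambda^{-1} W^{n-d+1}\bigr) = V^{n-d+1} W^{n-d+1}.
\]
As $n - d + 1 < n$, induction shows that the terms with $n > n_0$ can be dropped from \eqref{Eq: Span}. The remaining terms are finite in number, and each is a finitely generated $R$-module. Therefore $C$ is finite over $\Spec R$. \qed

\begin{remark}
The proof provides explicit generators. Suppose that $N = 1$ and that $\phi$ and $\psi$ have lifts over $R$. The Sylvester matrix of a nonsingular pair of forms is invertible, so we may take $m = 2d-1$ in \eqref{Eq: Monomial}, and then $n_0 = 4d-4$. Here $W = (\det A)^{-1} V$, and the terms of \eqref{Eq: Span} increase because $1 \in VW$. Thus
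\[
	S_0 = (\det A)^{-(4d-4)}\, V^{8d-8}
\]
is spanned by $\binom{8d-5}{3}$ elements. Cubic growth in $d$ is unavoidable: over $\FF_q$, the map $z \mapsto z^q$ commutes with all $q^3 - q$ elements of $\PGL_2(\FF_q)$.
\end{remark}

\section{Proof of Corollary~\ref{Cor: Reduction}}\label{Sec: Reduction}

By Theorem~\ref{Thm: Main}, the scheme $\Conj_{\phi,\psi}$ is the spectrum of a finite $\oo$-algebra. Such an algebra has only finitely many $\oo$-algebra homomorphisms to $k$. The image of each is integral over $\oo$, and so lies in $\oo$. This proves the first assertion.

For the second, Cauchy's theorem reduces us to showing that the kernel contains no element of prime order $\ell \neq \operatorname{char} \FF$. Suppose that $f$ lies in the kernel and that $f^\ell = 1$. Represent $f$ by a matrix $B \in \GL_{N+1}(\oo)$, and let $\tau$ be conjugation by $B$ on the free module $M_{N+1}(\oo)$. Then
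\[
	(\tau - 1)(1 + \tau + \cdots + \tau^{\ell-1}) = 0.
\]
Modulo the maximal ideal of $\oo$, we have $\tau \equiv 1$, so the second factor reduces to the nonzero scalar $\ell$ and is invertible. Hence $\tau = 1$, the matrix $B$ is scalar, and $f = 1$. \qed

\end{document}
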